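\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,algoruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\LP}{\textnormal{LP}}
\newcommand{\Cov}{\textnormal{cover}}
\newcommand{\vol}{\textnormal{vol}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{P_{\textnormal{big}}}
\newcommand{\Ps}{P_{\textnormal{small}}}
\newcommand{\Match}{\textnormal{\textsf{Match}}}
\newcommand{\Complete}{\textnormal{\textsf{Complete}}}
\newcommand{\Round}{\textnormal{\textsf{Round}}}

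\title{The Configuration-LP of Generalized Assignment\\ has Integrality Gap below $4/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the configuration-LP of the maximum Generalized Assignment Problem (GAP). The input is a set of items and a set of bins, where the size and the profit of an item may depend on the bin. The goal is to find a feasible packing of maximum profit. Feige and Vondr\'ak showed in 2006 that the worst ratio between the integral and the fractional optimum is slightly above $1-1/e$ at the least, and $4/5$ at the most.

We show that $4/5$ is not the answer: the ratio can be as low as $608/773<0.787$, already for Multiple Knapsack with Assignment Restrictions. Our instances are \emph{polarized}, that is, an item that fits in a bin either fills it or takes at most an $\eps$-fraction of it. For polarized instances with small $\eps$ we give a polynomial-time randomized algorithm that obtains $0.77$ of the LP value. This improves on the general guarantee of about $0.632$, and determines the integrality gap of this class to within $0.016$. The algorithm rounds the big items so that idle bins and unused items are positively correlated, and then packs the small items.
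\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

In the \emph{generalized assignment problem (GAP)} we distribute items among bins of bounded capacity so as to collect the largest profit. Many allocation problems are special cases of GAP, among them weighted bipartite matching and Multiple Knapsack.

Formally, a GAP instance $\cI$ consists of a set of items $I$ and $m$ bins of unit capacity. For every bin $i\in[m]=\{1,\ldots,m\}$ and item $j\in I$ there are a size $s_{ij}\in(0,\infty]$ and a profit $p_{ij}\geq 0$. A \emph{configuration} of bin $i$ is a set $C\subseteq I$ with $\sum_{j\in C}s_{ij}\leq 1$, and $\cC_i$ is the set of these configurations. A \emph{packing} selects pairwise disjoint configurations, one for each bin. We write $\OPT(\cI)$ for the maximum profit of a packing. In the special case of \emph{multiple knapsack with assignment restrictions (MKAR)}, each item has one size and one profit, and each bin has a capacity and a set of eligible items.

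The best published approximation ratio for GAP is obtained by rounding the \emph{configuration-LP}:
\begin{equation}
\label{eq:CLP}
\begin{aligned}
\max\quad & \sum_{i\in[m]}\sum_{C\in\cC_i} x_{i,C}\sum_{j\in C}p_{ij}\\
\textsf{s.t.}\quad & \sum_{C\in\cC_i}x_{i,C}\leq 1 && \forall i\in[m]\\
& \sum_{i\in[m]}\ \sum_{C\in\cC_i:\,j\in C}x_{i,C}\leq 1 && \forall j\in I\\
& x\geq 0 .
\end{aligned}
\end{equation}
Let $\LP(\cI)$ be its value. The \emph{integrality gap} of a class of instances is the infimum of $\OPT(\cI)/\LP(\cI)$ over the class. No analysis that compares with \eqref{eq:CLP} can prove a ratio above it.

Feige and Vondr\'ak~\cite{FV06} proved that the integrality gap of GAP is at least $1-1/e+\eps_0$, for a tiny constant $\eps_0>0$, and gave an instance with ratio $4/5$. We know of no later published improvement on either side. Can the configuration-LP always be rounded within $4/5$? Our first result shows that it cannot, even on a restricted class.

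\begin{definition}
\label{def:polarized}
For $\eps\in(0,1)$, a GAP instance is \emph{$\eps$-polarized} if every pair $(i,j)$ satisfies $s_{ij}\leq\eps$ or $s_{ij}\geq 1$. The pair is \emph{small} if $s_{ij}\leq\eps$, and \emph{big} if $s_{ij}=1$.
\end{definition}

An item may be big in some bins and small in others.

\begin{theorem}
\label{thm:gap}
For every $\eps\in(0,1)$ there is an $\eps$-polarized MKAR instance $\cI$ with $\LP(\cI)>0$ and $\OPT(\cI)\leq\frac{608}{773}\cdot\LP(\cI)$.
\end{theorem}

Our second result shows that this bound is nearly the truth for polarized instances, with arbitrary bin-dependent profits.

\begin{theorem}
\label{thm:alg}
There is a polynomial-time randomized algorithm that, given a rational $\delta\in(0,1)$ and a $\delta^4$-polarized GAP instance $\cI$, returns a packing of expected profit at least $\left(\frac{175}{227}-6\delta\right)\cdot\LP(\cI)$.
\end{theorem}

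\begin{corollary}
\label{cor:main}
As $\eps\to 0$, the integrality gap of $\eps$-polarized instances tends to a limit between $175/227>0.7709$ and $608/773<0.7866$.
\end{corollary}

We do not determine the integrality gap of GAP. Theorem~\ref{thm:gap} improves the upper bound for the general problem, whereas Theorem~\ref{thm:alg} applies only to polarized instances.

\subsection{Techniques}
\label{sec:techniques}

\emph{The gap instance.} Suppose that a fractional solution of some instance uses each item to extent $x<1$. We add a bin that can hold either all the existing items or one new item. The profit of the new item is exactly the profit that an optimal packing of the old instance leaves unpacked. A packing then earns the same whichever option the new bin takes. The LP earns more, because it lets the new bin use the spare part of the old items without disturbing the old bins. One such step gives the ratio $4/5$. To go lower, we use only some of the spare part, and treat the whole result, new items included, as the old instance of another step.

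\emph{The algorithm.} In a polarized instance, each bin takes either one big item or a set of small items. We scale the big part of the fractional solution by a factor $\lambda$ and round it to a random matching. Small items are then packed in the bins that remain free. A small pair $(i,j)$ is usable only if both $i$ and $j$ are free, so we must rule out a negative correlation between these two events. We must also control the correlation among the bins that want the same item.

Dependent rounding gives both guarantees at once. We bound the profit of the second stage from below by a function in which two free bins are substitutes, two free items are substitutes, and a free bin and a free item are complements. For every function with this sign pattern, dependent rounding does at least as well as independent choices. The analysis thus reduces to an inequality for a single item.

With a single value of $\lambda$, this analysis cannot exceed $3/4$. The bottleneck is an item with one small pair, whose coverage is a convex function of $\lambda$. We exploit this convexity by running the procedure twice, with $\lambda=0$ and with $\lambda=7/8$, and keeping the better packing.

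\subsection{Prior Work}
\label{sec:prior}

The rounding theorem of Shmoys and Tardos~\cite{ST93} yields a $1/2$-approximation for GAP, as observed by Chekuri and Khanna~\cite{CK05}. Fleischer et al.~\cite{FGMS11} obtained the ratio $1-1/e-\eps$ by sampling one configuration per bin from a solution of \eqref{eq:CLP}. Nutov et al.~\cite{NBY06} treated profits that do not depend on the bin, and MKAR was introduced by Dawande et al.~\cite{DKKSR00}. The work closest to ours is that of Feige and Vondr\'ak~\cite{FV06}, described above. We are not aware of a better published guarantee for polarized instances.

It is NP-hard to approximate GAP within a ratio above $10/11$~\cite{CG10}. Under the Unique Games Conjecture, the same holds for ratios above $129/145$~\cite{V26}. For the related Submodular Welfare problem with demand queries, Wu and Liu~\cite{WL26} recently rounded the configuration-LP within $0.64443$. Their result does not cover GAP, since the value of a knapsack is not a submodular function of the available items.

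Instances with only big and tiny items are a standard test case for configuration-LPs; see, e.g.,~\cite{BS06,CKL15}. Players who choose between one big item and a bundle of small items appear in the gap instance of Bansal and Sviridenko~\cite{BS06} for the Santa Claus problem. They also appear in the instance of Kalaitzis et al.~\cite{KMNPS15}, which has ratio $2(\sqrt2-1)$ for Maximum Budgeted Allocation. A single step of our construction is a knapsack version of this gadget. The improvement comes from nesting the steps.

Matching the big items at random and then allocating the small ones is the plan of Asadpour and Saberi~\cite{AS10} for max-min allocation. Our matching procedure is the dependent rounding of Gandhi et al.~\cite{GKPS06}, a randomized form of the pipage rounding of Ageev and Sviridenko~\cite{AS04}. Its analysis extends the convexity argument of Calinescu et al.~\cite{CCPV11} to both sides of a bipartite graph. The sign pattern that we use is the one Shapley~\cite{S62} found in the assignment problem.

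\subsection{Organization of the Paper}

Section~\ref{sec:prelim} contains notation and a compact relaxation. Section~\ref{sec:gap} proves Theorem~\ref{thm:gap}. Section~\ref{sec:overview} states the main lemmas of the algorithm and derives Theorem~\ref{thm:alg} from them. The two components of the algorithm, \Match{} and \Complete, are analyzed in Sections~\ref{sec:match} and~\ref{sec:complete}. Section~\ref{sec:item} treats a single item, and Section~\ref{sec:discussion} lists open questions. Two elementary inequalities are proved in Appendix~\ref{app:item}.

\section{Preliminaries}
\label{sec:prelim}

We write $t_+=\max\{t,0\}$. A set function $F$ is \emph{submodular} if its marginal values $F(S\cup\{e\})-F(S)$, for $e\notin S$, do not increase as $S$ grows. A concave function of a sum of non-negative weights is submodular. For a random variable $V$, the Cauchy--Schwarz inequality gives
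\begin{equation}
\label{eq:dev}
\E(V-\E V)_+=\E(\E V-V)_+=\tfrac12\,\E|V-\E V|\leq\tfrac12\sqrt{\operatorname{Var}V}.
\end{equation}

We use the following form of the rounding theorem of Shmoys and Tardos. It follows from their statement by adding a bin in which all sizes and profits are zero.

\begin{lemma}[\cite{ST93}]
\label{lem:ST}
Let $(t_{ij})$ be non-negative numbers supported on pairs with $s_{ij}\leq\eps$. Suppose that $\sum_i t_{ij}\leq1$ for every item $j$, and $\sum_j s_{ij}t_{ij}\leq1-\eps$ for every bin $i$. Then one can find in polynomial time a packing of profit at least $\sum_{i,j}p_{ij}t_{ij}$ that uses only pairs in the support of $t$.
\end{lemma}

For a polarized instance, let $y$ be a non-negative vector indexed by the big and small pairs. Define
\[
r_i=1-\sum_{j:\,(i,j)\text{ big}}y_{ij},\qquad
d_j=\sum_{i:\,(i,j)\text{ big}}y_{ij},\qquad
\Pb=\sum_{(i,j)\text{ big}}p_{ij}y_{ij},\qquad
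\Ps=\sum_{(i,j)\text{ small}}p_{ij}y_{ij}.
\]

\begin{definition}
\label{def:normal}
For $\delta\in[0,1)$, the vector $y$ is \emph{$\delta$-normal} if the following hold.
\begin{enumerate}
\item $\sum_i y_{ij}\leq1$ for every item $j$.
\item $r_i\geq\delta$ for every bin $i$.
\item $y_{ij}\leq r_i$ for every small pair $(i,j)$.
\item $\sum_{j:\,(i,j)\textnormal{ small}}s_{ij}y_{ij}\leq r_i$ for every bin $i$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:normal}
A $\delta$-normal vector with $\Pb+\Ps\geq(1-\delta)\cdot\LP(\cI)$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Given a solution $x$ of \eqref{eq:CLP}, let $y_{ij}=\sum_{C\ni j}x_{i,C}$. Sizes are positive, so a configuration that contains a big item contains nothing else. The remaining configurations of bin $i$ therefore have total weight at most $r_i$. It follows that $y$ is $0$-normal, and it has the same profit as $x$.

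The $0$-normal vectors form a polytope with polynomially many constraints. We find a most profitable one and multiply its big entries by $1-\delta$. No $r_i$ decreases, and each becomes at least $\delta$.
\end{proof}

\section{Instances with Gap below $4/5$}
\label{sec:gap}

Three bins and five items already suffice to pass $4/5$.

\begin{example}
Items $a,b,c$ have profit $1$, and items $d,e$ have profit $2$. Bin $1$ can hold one of $a,b,c$. Bin $2$ can hold either $d$ alone or any subset of $\{a,b,c\}$. Bin $3$ can hold either $e$ alone or any subset of $\{a,b,c,d\}$.

The first two bins together earn at most $3$. Hence a packing that uses $e$ earns at most $5$, and so does a packing that does not use $e$.

In the LP, bin $1$ takes each of its three items with weight $1/3$. Each of the other bins takes its whole set with weight $1/3$ and its single item with weight $2/3$. This is feasible and earns $1+7/3+3=19/3$. The ratio is at most $15/19$.
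\end{example}

In the example, $e$ is used only to extent $2/3$. The general construction shares such items among several bins, which keeps the use of all items equal and lets us iterate.

\begin{definition}
\label{def:uniform}
An MKAR instance with total item profit $W>0$ is \emph{$(x,f)$-uniform} if some solution of \eqref{eq:CLP} uses every item to extent exactly $x$, and every packing has profit at most $fW$.
\end{definition}

Profits do not depend on the bin, so an $(x,f)$-uniform instance has LP value at least $xW$.

\begin{lemma}
\label{lem:step}
Let $0<x<x'\leq1$ and $0<f<1$ be rational. If there is an $\eps$-polarized $(x,f)$-uniform instance, then there is an $\eps$-polarized $(x',f')$-uniform instance, where
\begin{equation}
\label{eq:step}
\frac1{f'}=1+\frac{(1-x'+x)(1-f)}{x'} .
\end{equation}
\end{lemma}

\begin{proof}
Let the given instance have total profit $W$ and total size $\sigma$, and put $y=x'-x$. Choose positive integers $N,M$ with $N(1-y)=Mx'$. Take $N$ disjoint copies of the instance. For each copy add a \emph{new bin} of capacity $\sigma\lceil1/\eps\rceil$. Also add $M$ \emph{new items}, each of size $\sigma\lceil1/\eps\rceil$ and profit $(1-f)W$.

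The items eligible for a new bin are those of its own copy and all the new items. The old bins keep their eligible sets. The result is $\eps$-polarized, and its total profit is $W'=NW+M(1-f)W$.

Keep the given fractional solution in each copy. Let each new bin take all the items of its copy with weight $y$, and each new item alone with weight $(1-y)/M$. An old item is now used to extent $x+y=x'$. A new item is used to extent $N(1-y)/M=x'$.

Next, consider a packing, and the profit earned by the bins of one copy together with its new bin. If the new bin holds a new item, then it holds nothing else, and this profit is at most $(1-f)W+fW=W$. Otherwise these bins hold only items of the copy, and the profit is again at most $W$. Thus every packing earns at most $NW$. Finally, $W'/(NW)=1+(1-y)(1-f)/x'=1/f'$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:gap}:}
A single bin of capacity $1$, with six items of size $1$ and profit $1$, is $(1/6,1/6)$-uniform and $\eps$-polarized. Apply Lemma~\ref{lem:step} three times, with $x'=1/3$, $3/5$ and $1$. By \eqref{eq:step}, the successive values of $1/f'$ are
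\[
1+\frac{\frac56\cdot\frac56}{\frac13}=\frac{37}{12},\qquad
1+\frac{\frac{11}{15}\cdot\frac{25}{37}}{\frac35}=\frac{608}{333},\qquad
1+\frac35\cdot\frac{275}{608}=\frac{773}{608}.
\]
The last instance is $(1,608/773)$-uniform. \qed

\section{Approximation Algorithm for Polarized Instances}
\label{sec:overview}

For the rest of the paper, fix $\delta\in(0,1)$, let $\eps=\delta^4$, and let $\cI$ be an $\eps$-polarized instance. Let $y$ be the vector given by Lemma~\ref{lem:normal}. For a small pair $(i,j)$ define $z_{ij}=y_{ij}/r_i$. This is the share of item $j$ that bin $i$ asks for when it holds no big item. By Definition~\ref{def:normal},
\begin{equation}
\label{eq:z}
z_{ij}\leq\min\{1,\;y_{ij}/\delta\}\qquad\text{and}\qquad\sum_j s_{ij}z_{ij}\leq1 .
\end{equation}
Sums involving $z$ always range over small pairs only.

Algorithm~\ref{alg:round} gives our rounding procedure, which has a parameter $\lambda\in[0,7/8]$.

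\begin{algorithm}[h]
\caption{$\Round(\cI,y,\lambda)$}
\label{alg:round}
Let $M=\Match(\xi)$, where $\xi_{ij}=\lambda y_{ij}$ for every big pair $(i,j)$\;
Let $B$ be the set of bins and $J$ the set of items that are not matched by $M$\;
Return the union of $M$ and $\Complete(B,J)$\;
\end{algorithm}

The matching $M$ will contain each big pair with probability $\lambda y_{ij}$. Bin $i$ and item $j$ are then free with the respective probabilities
\[
\pi_i=1-\lambda+\lambda r_i\qquad\text{and}\qquad a_j=1-\lambda d_j\geq\tfrac18 .
\]
For $\theta\geq0$, let $A_j(\theta)$ be the set of bins $i$ such that $(i,j)$ is small and $p_{ij}>\theta$. Let $X_1,\ldots,X_m\in\{0,1\}$ be \emph{independent} random variables with $\E X_i=\pi_i$, and define
\begin{equation}
\label{eq:cover}
\Cov(\lambda)=\sum_{j\in I}\int_0^\infty\E\min\Bigl\{a_j,\sum_{i\in A_j(\theta)}z_{ij}X_i\Bigr\}\,d\theta .
\end{equation}
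This is the profit we would expect from the small pairs if bins and items were free independently. The first lemma says that \Round{} essentially attains it.

\begin{lemma}
\label{lem:round}
For $\lambda\in[0,7/8]$, algorithm \Round{} returns in polynomial time a packing of expected profit at least
$\lambda\Pb+(1-\eps)\bigl(\Cov(\lambda)-4\delta\Ps\bigr)$.
\end{lemma}

The second lemma compares two values of $\lambda$ with the fractional solution. Let $\omega=27/200$.

\begin{lemma}
\label{lem:cover}
$\omega\cdot\Cov(0)+\Cov(7/8)\geq\frac78\,\Ps$.
\end{lemma}

Lemma~\ref{lem:round} is proved in Section~\ref{sec:complete}, and Lemma~\ref{lem:cover} in Section~\ref{sec:item}.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:alg}:}
The algorithm computes $y$, runs \Round{} with $\lambda=0$ and with $\lambda=7/8$, and returns the better packing. Let $\alpha=\frac{7/8}{1+\omega}=\frac{175}{227}$. We may assume that $6\delta<\alpha$, since otherwise there is nothing to prove.

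The better packing earns at least the average of the two with weights $\frac{\omega}{1+\omega}$ and $\frac1{1+\omega}$. By Lemmas~\ref{lem:round} and~\ref{lem:cover}, its expected profit is at least
\[
\alpha\Pb+(1-\eps)(\alpha-4\delta)\Ps\;\geq\;(\alpha-5\delta)(\Pb+\Ps)\;\geq\;(\alpha-6\delta)\cdot\LP(\cI).
\]
The first inequality uses $\eps\leq\delta$, and the second uses Lemma~\ref{lem:normal}. \qed

\medskip
Corollary~\ref{cor:main} follows from Theorems~\ref{thm:gap} and~\ref{thm:alg}. The limit exists because the class of $\eps$-polarized instances shrinks as $\eps$ decreases.

\section{Algorithm \Match}
\label{sec:match}

The input of \Match{} is a fractional matching $\xi$ between bins and items: its entries are non-negative, and they sum to at most $1$ at every vertex. An edge $e$ is \emph{fractional} if $0<\xi_e<1$. Algorithm~\ref{alg:match} is the dependent rounding of~\cite{GKPS06}.

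\begin{algorithm}[h]
\caption{$\Match(\xi)$}
\label{alg:match}
\While{some edge is fractional}{
Find a cycle of fractional edges or, if there is none, a maximal path of fractional edges\;
Let $v$ be alternately $+1$ and $-1$ along it, and $0$ elsewhere\;
Let $t^+,t^->0$ be maximal such that $\xi+t^+v$ and $\xi-t^-v$ have all entries in $[0,1]$\;
With probability $\frac{t^-}{t^++t^-}$ set $\xi\leftarrow\xi+t^+v$, and otherwise set $\xi\leftarrow\xi-t^-v$\;
}
Return $\{e:\xi_e=1\}$\;
\end{algorithm}

\begin{definition}
\label{def:twosided}
A function $\Phi(B,J)$ of a set of bins $B$ and a set of items $J$ is \emph{two-sided submodular} if the following hold.
\begin{enumerate}
\item For every $J$, the function $\Phi(\cdot,J)$ is submodular.
\item For every $B$, the function $\Phi(B,\cdot)$ is submodular.
\item For every $j\notin J$, the difference $\Phi(B,J\cup\{j\})-\Phi(B,J)$ is non-decreasing in $B$.
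\end{enumerate}
\end{definition}

Let $\widehat\Phi(\pi,a)$ be the expectation of $\Phi(B,J)$ when each bin $i$ belongs to $B$ with probability $\pi_i$ and each item $j$ belongs to $J$ with probability $a_j$, all independently.

\begin{lemma}
\label{lem:match}
Algorithm \Match{} runs in polynomial time and returns a matching that contains each edge $e$ with probability $\xi_e$. Let $B$ and $J$ be the unmatched bins and items, and let $\pi_i=1-\sum_j\xi_{ij}$ and $a_j=1-\sum_i\xi_{ij}$. Then every two-sided submodular function $\Phi$ satisfies
\[
\E\,\Phi(B,J)\geq\widehat\Phi(\pi,a).
\]
\end{lemma}

\begin{proof}
Each iteration preserves the expectation of $\xi$ and makes at least one more edge integral. Cycles have even length, so the sum of $\xi$ at a vertex changes only if the vertex is an end of a maximal path. Such a vertex has exactly one fractional edge, and so its other edges have value $0$. Hence $\xi$ remains a fractional matching. This proves the first assertion.

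For the second, let $\Psi(\xi)=\widehat\Phi(\pi(\xi),a(\xi))$. The function $\widehat\Phi$ is multilinear, and its mixed second derivatives are averages of second differences of $\Phi$. By Definition~\ref{def:twosided}, the mixed derivative is non-positive for two bins, non-positive for two items, and non-negative for a bin and an item.

We claim that $t\mapsto\Psi(\xi+tv)$ is convex on $[-t^-,t^+]$. For a cycle it is constant. For a path, only the coordinates of its two ends change, each by $\pm t$. The function is then a quadratic in $t$, whose leading coefficient is the mixed derivative of the two ends times the product of the two signs. There are two cases.
\begin{itemize}
\item The ends lie on the same side. The path has an even number of edges, so the signs are opposite. The mixed derivative is non-positive.
\item The ends lie on different sides. The path has an odd number of edges, so the signs agree. The mixed derivative is non-negative.
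\end{itemize}
In both cases the leading coefficient is non-negative, which proves the claim.

By Jensen's inequality, no iteration decreases the expectation of $\Psi(\xi)$. At the end $\xi$ is integral, and $\Psi(\xi)=\Phi(B,J)$.
\end{proof}

\section{Algorithm \Complete}
\label{sec:complete}

Given free bins $B$ and free items $J$, algorithm \Complete{} solves the linear program
\begin{equation}
\label{eq:smallLP}
\max\Bigl\{\sum_{i,j}p_{ij}t_{ij}\ :\ t\geq0,\quad\sum_i t_{ij}\leq1\ \ \forall j\in J,\quad\sum_j s_{ij}t_{ij}\leq1-\eps\ \ \forall i\in B\Bigr\}
\end{equation}
over the small pairs in $B\times J$. It then rounds the solution by Lemma~\ref{lem:ST}.

To apply Lemma~\ref{lem:match}, we bound the value of \eqref{eq:smallLP} from below by a two-sided submodular function. For a small pair define the \emph{request}
\[
\rho_{ij}=\min\{1,\;z_{ij}/a_j\}.
\]
The factor $1/a_j$ compensates for the chance that $j$ is not free. Let
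\[
g_j(B)=\int_0^\infty\min\Bigl\{1,\sum_{i\in A_j(\theta)\cap B}\rho_{ij}\Bigr\}\,d\theta,\qquad
\vol_i(J)=\sum_{j\in J}s_{ij}\rho_{ij},\qquad
c_i=\sum_{j\in I}p_{ij}\rho_{ij}.
\]
Here $g_j(B)$ is the profit obtained by granting the requests of the bins in $B$ in non-increasing order of $p_{ij}$, until item $j$ is exhausted. We charge a penalty for bins whose requests exceed their capacity:
\begin{equation}
\label{eq:Phi}
\Phi(B,J)=\sum_{j\in J}g_j(B)-\sum_{i\in[m]}c_i\cdot\bigl(\vol_i(J)-1\bigr)_+ .
\end{equation}

\begin{claim}
\label{clm:twosided}
The function $\Phi$ is two-sided submodular.
\end{claim}

\begin{proof}
Each $g_j$ is non-decreasing and submodular, being an integral of such functions. The penalty does not depend on $B$. This gives the first and third conditions. For fixed $B$, the first sum in \eqref{eq:Phi} is additive in $J$, and each term $-c_i(\vol_i(J)-1)_+$ is a concave function of $\vol_i(J)$. This gives the second condition.
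\end{proof}

\begin{claim}
\label{clm:complete}
For all $B$ and $J$, the packing $\Complete(B,J)$ has profit at least $(1-\eps)\,\Phi(B,J)$.
\end{claim}

\begin{proof}
For $j\in J$, let $(u_{ij})_{i\in B}$ be the shares granted in the description of $g_j(B)$. Thus $0\leq u_{ij}\leq\rho_{ij}$, $\sum_i u_{ij}\leq1$, and $\sum_i p_{ij}u_{ij}=g_j(B)$. The vector
\[
t_{ij}=\frac{(1-\eps)\,u_{ij}}{\max\{1,\vol_i(J)\}}
\]
is feasible for \eqref{eq:smallLP}. We have $1/\max\{1,v\}\geq1-(v-1)_+$ for all $v$, and $\sum_j p_{ij}u_{ij}\leq c_i$. Hence $t$ has profit at least $(1-\eps)\Phi(B,J)$. Lemma~\ref{lem:ST} loses no profit.
\end{proof}

\begin{claim}
\label{clm:independent}
$\widehat\Phi(\pi,a)\geq\Cov(\lambda)-4\delta\Ps$.
\end{claim}

\begin{proof}
Choose $B$ and $J$ independently, as in the definition of $\widehat\Phi$, and let $X_i$ indicate that $i\in B$. Since $X_i\in\{0,1\}$,
\[
a_j\min\Bigl\{1,\sum_{i\in A_j(\theta)}\rho_{ij}X_i\Bigr\}
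=\min\Bigl\{a_j,\sum_{i\in A_j(\theta)}\min\{a_j,z_{ij}\}X_i\Bigr\}
=\min\Bigl\{a_j,\sum_{i\in A_j(\theta)}z_{ij}X_i\Bigr\}.
\]
Thus the first sum in \eqref{eq:Phi} has expectation $\Cov(\lambda)$.

For the penalty, \eqref{eq:z} gives
\[
\E\,\vol_i(J)=\sum_j s_{ij}\rho_{ij}a_j\leq\sum_j s_{ij}z_{ij}\leq1,
\qquad
\operatorname{Var}\vol_i(J)\leq\sum_j(s_{ij}\rho_{ij})^2a_j\leq\eps .
\]
By \eqref{eq:dev}, $\E(\vol_i(J)-1)_+\leq\sqrt\eps/2=\delta^2/2$. Also, $\rho_{ij}\leq8z_{ij}\leq8y_{ij}/\delta$, so $\sum_i c_i\leq8\Ps/\delta$. The expected penalty is therefore at most $4\delta\Ps$.
\end{proof}

\noindent\textbf{Proof of Lemma~\ref{lem:round}:}
By Definition~\ref{def:normal}, the vector $\xi$ in Algorithm~\ref{alg:round} is a fractional matching. A matched bin receives one item of size $1$, and \Complete{} uses only unmatched bins and items. So the output is a packing. By Lemma~\ref{lem:match}, the matching has expected profit $\lambda\Pb$. By Claim~\ref{clm:complete}, Lemma~\ref{lem:match} and Claim~\ref{clm:twosided}, the rest has expected profit at least $(1-\eps)\widehat\Phi(\pi,a)$. Claim~\ref{clm:independent} completes the proof. \qed

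\section{Coverage of a Single Item}
\label{sec:item}

Lemma~\ref{lem:cover} is a consequence of the following inequality for independent random variables.

\begin{lemma}
\label{lem:item}
Let $r_i,z_i\in[0,1]$ for $i\in[k]$, and suppose that $Y=\sum_i r_iz_i\leq1$. Let $X_1,\ldots,X_k\in\{0,1\}$ be independent with $\E X_i=(1+7r_i)/8$. Put
\[
S=\sum_i z_iX_i,\qquad\zeta=\sum_i z_i,\qquad a=\frac{1+7Y}{8}.
\]
Then $\E(a-S)_+\leq\frac18+\omega\min\{1,\zeta\}$.
\end{lemma}

The case $\zeta\leq1$ follows from \eqref{eq:dev}. For larger $\zeta$ we bound $(a-S)_+$ by a product with one factor per bin. Let $\kappa=1.77$, $z_0=1-1/\kappa$ and $K=e^{\kappa-1}/\kappa$. Define $h:[0,1]\to[0,1]$ by
\[
h(z)=\begin{cases}e^{-\kappa z}&\text{if }z\leq z_0,\\ (1-z)/K&\text{if }z\geq z_0.\end{cases}
\]
The linear piece is the tangent of the exponential at $z_0$, so $h$ is convex. The next two claims are proved in Appendix~\ref{app:item}.

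\begin{claim}
\label{clm:product}
For $b\geq0$ and $v_1,\ldots,v_k\in[0,1]$, we have
$\bigl(1-b-\sum_i v_i\bigr)_+\leq Ke^{-\kappa b}\prod_i h(v_i)$.
\end{claim}

\begin{claim}
\label{clm:factor}
For $z\in(0,1]$ and $w\geq0$, we have
$\bigl(\frac18+\frac wz\bigr)\bigl(1-h(z)\bigr)\geq1-e^{-\kappa w}$.
\end{claim}

\noindent\textbf{Proof of Lemma~\ref{lem:item}:}
Suppose first that $\zeta\leq1$. We have $\E S=(\zeta+7Y)/8=a-(1-\zeta)/8$. Since $0\leq S\leq\zeta$, the variance of $S$ is at most $\zeta^2/4$. By \eqref{eq:dev},
\[
\E(a-S)_+\leq\frac{1-\zeta}8+\E(\E S-S)_+\leq\frac{1-\zeta}8+\frac\zeta4=\frac18+\frac\zeta8\leq\frac18+\omega\zeta .
\]

Now suppose that $\zeta>1$. Let $w_i=\frac78r_iz_i$. If $z_i>0$, then $\E X_i=\frac18+w_i/z_i$, and Claim~\ref{clm:factor} gives
\[
\E\,h(z_iX_i)=1-\E X_i\cdot\bigl(1-h(z_i)\bigr)\leq e^{-\kappa w_i}.
\]
The same bound holds trivially if $z_i=0$. Apply Claim~\ref{clm:product} with $b=1-a=\frac78(1-Y)$ and $v_i=z_iX_i$. By independence,
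\[
\E(a-S)_+\leq K\exp\Bigl(-\kappa b-\kappa\sum_i w_i\Bigr)=Ke^{-7\kappa/8}=\frac{e^{-0.77875}}{1.77}<0.26=\frac18+\omega .
\]
This completes the proof. \qed

\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:cover}:}
Fix an item $j$ and a threshold $\theta$. Apply Lemma~\ref{lem:item} to the bins in $A_j(\theta)$, with $z_i=z_{ij}$. Then $Y=\sum_{i\in A_j(\theta)}y_{ij}\leq1-d_j$.

For $\lambda=0$, the integrand in \eqref{eq:cover} equals $\min\{1,\zeta\}$. For $\lambda=7/8$, we have $\pi_i=(1+7r_i)/8$ and $a_j=1-\frac78d_j\geq a$. Hence the integrand is at least
\[
\E\min\{a,S\}=a-\E(a-S)_+\geq\tfrac78Y-\omega\min\{1,\zeta\}.
\]
So $\omega$ times the first integrand, plus the second, is at least $\frac78\sum_{i\in A_j(\theta)}y_{ij}$. Integrating over $\theta$ and summing over $j$ gives $\frac78\Ps$. \qed

\section{Discussion}
\label{sec:discussion}

We showed that the integrality gap of the configuration-LP for GAP is at most $608/773$, and that on polarized instances the LP can be rounded within about $0.016$ of this value. We do not know the exact constant for polarized instances. Longer chains in Lemma~\ref{lem:step}, or more than two values of $\lambda$, may move either bound slightly. Our gap instances limit what can be proved against \eqref{eq:CLP}, but they do not imply hardness of approximation.

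The main open question is whether a ratio near $0.77$ is possible for all GAP instances. Our analysis needs the room left for small items to depend only on \emph{whether} a bin is matched. With items of intermediate size, this room depends on \emph{which} item the bin receives. Lemma~\ref{lem:match} does not control that information, since a step along a cycle changes it in many bins at once.

\appendix

\section{Omitted Proofs of Section~\ref{sec:item}}
\label{app:item}

\noindent\textbf{Proof of Claim~\ref{clm:product}:}
The right-hand side is non-negative, so we may drop the positive part on the left. The line $1-s$ is tangent to the convex function $Ke^{-\kappa s}$ at $s=z_0$. Hence $1-s\leq Ke^{-\kappa s}$ for all $s$. This proves the claim when every $v_i$ is at most $z_0$.

Otherwise, say $v_1>z_0$, and let $s=b+\sum_{i>1}v_i$. Convexity gives $h(v)\geq1-\kappa v$, and also $e^{-\kappa b}\geq1-\kappa b$. These numbers lie in $[0,1]$, so $e^{-\kappa b}\prod_{i>1}h(v_i)\geq1-\kappa s$. Therefore
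\[
Ke^{-\kappa b}\prod_i h(v_i)\geq(1-v_1)(1-\kappa s)\geq1-v_1-s,
\]
where the last step uses $\kappa(1-v_1)\leq1$. \qed

\medskip
\noindent\textbf{Proof of Claim~\ref{clm:factor}:}
Let $\sigma=\kappa w$. We consider the two pieces of $h$ separately.

\emph{Case 1: $z\leq z_0$.} Let $x=\kappa z\in(0,0.77]$ and $\beta=(1-e^{-x})/x\in(0,1)$. The left-hand side of the claim equals $\beta x/8+\beta\sigma$. For the right-hand side,
\[
1-e^{-\sigma}\leq\frac{2\sigma}{2+\sigma}\leq\beta\sigma+2\bigl(1-\sqrt\beta\bigr)^2 .
\]
The first inequality is $\tanh(\sigma/2)\leq\sigma/2$. The second is $\beta(2+\sigma)+4/(2+\sigma)\geq4\sqrt\beta$.

It remains to show that $2(1-\sqrt\beta)^2\leq\beta x/8$, that is, $4(\beta^{-1/2}-1)\leq\sqrt x$. From $\sinh(x/2)\geq x/2$ we get $\beta\geq e^{-x/2}$, so it suffices that
\[
4\bigl(e^{x/4}-1\bigr)\leq\sqrt x .
\]
The left side is convex, the right side is concave, and they agree at $x=0$. At $x=0.77$ the left side is below $0.85$ and the right side is above $0.87$. So the inequality holds on the whole interval.

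\emph{Case 2: $z\geq z_0$.} Here $1-h(z)=U+Vz$, where $V=1/K=\kappa e^{1-\kappa}$ and $U=1-V$. Since $0.4630<e^{-0.77}<0.4631$, we have $U/8>0.0225=0.15^2$ and $V/\kappa>0.4624=0.68^2$. By the Cauchy--Schwarz inequality,
\[
\Bigl(\frac18+\frac wz\Bigr)(U+Vz)\geq\Bigl(\sqrt{U/8}+\sqrt{Vw}\Bigr)^2\geq\bigl(0.15+0.68\sqrt\sigma\bigr)^2 .
\]
Let $\psi(v)=\sqrt{1-e^{-v^2}}$. It remains to show that $\psi(v)\leq0.15+0.68v$ for all $v\geq0$.

We first check that $\psi$ is concave. Write $g=\psi^2$ and $\sigma=v^2$. For $v>0$, the condition $\psi''\leq0$ is $2gg''\leq(g')^2$, which simplifies to
\[
(e^\sigma-1)(1-2\sigma)\leq\sigma .
\]
This is clear for $\sigma\geq1/2$. For $\sigma<1/2$ it follows from $e^\sigma-1\leq\sigma/(1-\sigma)$.

Thus $\psi$ lies below its tangent at the point where $v^2=\sigma_0=\ln(5/3)$, and $0.5108<\sigma_0<0.5109$. This tangent has slope $\sqrt{0.9\,\sigma_0}<0.68$ and intercept $(0.4-0.6\,\sigma_0)/\sqrt{0.4}<0.15$. \qed

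\end{document}
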